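\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\newcommand{\eps}{\varepsilon}
\newcommand{\mez}{\frac12}
\newcommand{\xR}{\mathbf{R}}
\newcommand{\xT}{\mathbf{T}}
\newcommand{\xZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Analytic water waves by a fixed point]
{Large time existence of analytic water waves by a fixed point}
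\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alazard, Burq and Zuily proved that periodic gravity water waves with analytic
data of size $\eps$, forced by a non-analytic source on a flat bottom, exist for
a time of order $1/\eps$, their radius of analyticity decreasing at a speed of
order $\eps$. We give a short self-contained proof of this theorem, based on a
Neumann series and on the contraction principle. It also gives the endpoint
Sobolev regularity, and it allows sources which are only square integrable in
space.
\end{abstract}

\maketitle

\section{Introduction}

The gravity water-wave equations govern an incompressible, irrotational perfect
fluid lying under a free surface. Their Cauchy problem has been studied
extensively in Sobolev spaces; see \cite{Wu,Lannes,ABZ14} for the local theory and
\cite{ASL,FM} for large times. The theory for analytic data is older.
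Ovsjannikov~\cite{Ov} and Kano and Nishida~\cite{KN} constructed solutions by
abstract Cauchy--Kowalevski theorems in order to justify the shallow water
approximation.

Alazard, Burq and Zuily~\cite{ABZ} showed that small analytic data give solutions
which stay analytic for a long time, even when the fluid is driven by a source of
finite smoothness on the bottom. Their proof combines sharp elliptic estimates in
analytic spaces, a study of the pressure, energy estimates for regularized
systems and a compactness argument. They point out that they did not obtain the
result by a fixed point, and we know of no later proof. The purpose of this paper
is to give a fixed point proof.

We first recall the problem. Let $d\ge1$, $g>0$, $h>0$ and
$\xT^d=(\xR/2\pi\xZ)^d$. The symbols $\nabla$ and $\dv$ without subscript refer
to the variable $x\in\xT^d$. Given real functions $\eta>-h$, $f$ and $\beta$ on
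$\xT^d$, let $\phi$ solve
\begin{equation}\label{laplace}
\Delta_{x,y}\phi=0\ \text{ in }\Omega=\{-h<y<\eta(x)\},\qquad
\phi|_{y=\eta}=f,\qquad \partial_y\phi|_{y=-h}=\beta .
\end{equation}
The Dirichlet--Neumann operator is
$G(\eta)(f,\beta)=(\partial_y\phi-\nabla\eta\cdot\nabla\phi)|_{y=\eta}$. In the
formulation of Zakharov~\cite{Za} and Craig and Sulem~\cite{CS}, with a given
source $b=b(t,x)$, the elevation $\eta$ and the surface potential $\psi$ satisfy
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\partial_t\eta=G(\eta)(\psi,b),\\
&\partial_t\psi=-g\eta-\mez|\nabla\psi|^2
+\frac{\big(\nabla\eta\cdot\nabla\psi+G(\eta)(\psi,b)\big)^2}{2(1+|\nabla\eta|^2)},\\
&(\eta,\psi)|_{t=0}=(\eta_0,\psi_0).
\end{aligned}
\right.
\end{equation}
The velocity at the surface is $U=(V,B)$, where
\begin{equation}\label{VB}
B=\frac{G(\eta)(\psi,b)+\nabla\eta\cdot\nabla\psi}{1+|\nabla\eta|^2},\qquad
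V=\nabla\psi-B\nabla\eta .
\end{equation}
We write $U_0=(V_0,B_0)$ for its initial value.

\subsection{Spaces of analytic functions.}
We give $\xT^d$ total mass one and set
$\widehat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$ and $\jp\xi=(1+|\xi|^2)^{1/2}$. For
$\sigma\ge0$ and $r\ge0$, the space $\cH^{\sigma,r}$ is defined by the norm
\[
|u|_{\sigma,r}=\Big(\sum_{\xi\in\xZ^d}e^{2\sigma|\xi|}\jp\xi^{2r}
|\widehat u(\xi)|^2\Big)^{1/2}.
\]
If $\sigma=\sigma(t)\ge0$ is continuous, $u\in C^0([0,T],\cH^{\sigma,r})$ means
that $t\mapsto e^{\sigma(t)|D_x|}u(t)$ is continuous with values in
$H^r=\cH^{0,r}$. The source is measured by
\[
N(b)=\norm{b}_{L^\infty(\xR,L^2)}+\norm{\partial_tb}_{L^\infty(\xR,L^2)}
+\norm{b}_{L^1(\xR,L^2)}.
\]

\subsection{Large time well-posedness.}
We shall prove the following result.

\begin{theo}\label{main}
Let $d\ge1$, $g>0$, $h>0$, $0<\lambda_0<1$ and $s>2+d/2$. There are positive
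constants $\eps_*,K_*,C_*$ with the following property. Let $0<\eps\le\eps_*$ and
$0<\lambda\le\lambda_0$, and suppose that $\eta_0,\psi_0\in\cH^{\lambda h,s+\mez}$
and $b$ satisfy
\begin{equation}\label{small}
N(b)+|\eta_0|_{\lambda h,s+\mez}+|V_0|_{\lambda h,s}+|B_0|_{\lambda h,s}\le\eps .
\end{equation}
Set
\[
\sigma(t)=\lambda h-K_*\eps t,\qquad T=\frac{\lambda h}{K_*\eps}.
\]
Then \eqref{system} has a solution such that
\begin{equation}\label{reg}
(\eta,\psi,V,B)\in C^0\big([0,T],\cH^{\sigma,s+\mez}\times\cH^{\sigma,s+\mez}
\times\cH^{\sigma,s}\times\cH^{\sigma,s}\big)
\end{equation}
and $|\eta(t)|_{\sigma(t),s+\mez}+|U(t)|_{\sigma(t),s}\le C_*\eps$ on $[0,T]$.
For every $T'\in(0,T]$, it is the only solution on $[0,T']$ with
$\eta,\psi\in C^0([0,T'],\cH^{\sigma,s-\mez})$.
\end{theo}

\begin{rema}
(i) This contains the main theorem of \cite{ABZ} (Theorem~1.7 in the arXiv
version). There $s>3+d/2$, the three norms in $N(b)$ are taken with $H^{s\pm\mez}$
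in place of $L^2$, a norm of $\psi_0$ is added to \eqref{small}, and \eqref{reg}
is obtained with $s$ replaced by $s'\in[s-1,s)$. The endpoint $s'=s$ is mentioned
without proof in \cite[Remark~1.8(iii)]{ABZ}.

(ii) In \cite{ABZ} the time interval is written $[0,c_*/\eps]$. The spaces being
defined only for $\sigma\ge0$, the constant $c_*$ is subject to
$K_*c_*\le\lambda h$; see \cite[Remark~1.8(i)]{ABZ}. We obtain the largest such
value, $c_*=\lambda h/K_*$, with $\eps_*$ and $K_*$ independent of $\lambda$.
\end{rema}

\subsection{The method and its sources.}
As in \cite{ABZ14,ABZ}, we measure $\eta$ with $s+\mez$ derivatives and $U$ with
$s$ derivatives. The difference is that we treat $\eta$ and $U$ as
\emph{independent} unknowns. Differentiating $U$ in time, which amounts to
Lannes' shape derivative formula~\cite{Lannes}, gives a closed system. Its linear
part generates a bounded group, and the remainder is quadratic and loses one
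derivative. We solve this system first and check \eqref{VB} afterwards.

The lost derivative is recovered by placing the supremum in time inside the sum
over frequencies. This device is due to Duchon and Robert~\cite{DR} (see also
\cite{BSW}). It is close to the norms of Chemin and Lerner~\cite{CL}, which
Chemin~\cite{Ch} combined with a decreasing exponential weight. In such a norm,
integration in time gains a full derivative at the cost $1/(K_*\eps)$, while the
remainder has Lipschitz constant $O(\eps)$. No tame estimate is needed.

In the closed system, $G(\eta)$ acts only on functions having half a derivative
less than $\eta$. So the sharp elliptic theory of \cite{ABZ}, which we do not
recover, can be replaced by a piecewise linear flattening and a Neumann series.
Expanding $G(\eta)$ after flattening is the method of Nicholls and
Reitich~\cite{NR}. It was carried out in analytic spaces by Berti, Maspero and
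Ventura~\cite{BMV}, who note that the case of a smoother $\eta$ is easier; see
\cite[Appendix~A]{HLZZ} for finite depth. We write the series for the gradient,
in the spirit of Meyers~\cite{Me}. We also deform only a thin layer under the
surface, where the flow created by $b$ is already analytic. For this reason the
roughness of $b$ causes no difficulty.

\subsection{Organization of the paper.}
Section~\ref{S:ell} solves \eqref{laplace}, and Section~\ref{S:DN} draws the
consequences for $G(\eta)$ and $U$. Section~\ref{S:proof} contains the proof of
Theorem~\ref{main}. Two elementary inequalities for the norms are proved in
Appendix~\ref{S:app}. From elliptic theory we use only the variational solution
of \eqref{laplace} and its smoothness for smooth data.

\section{The elliptic problem}\label{S:ell}

\subsection{Preliminaries.}
Let $T\ge0$ and let $\sigma\colon[0,T]\to[0,\lambda_0h]$ be continuous. Unless
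otherwise indicated, constants depend only on $d,g,h,\lambda_0$ and the Sobolev
indices. In particular \emph{they do not depend on $T$ or $\sigma$}.

Let $u=u(t,x)$ take values in a separable Hilbert space $E$, with Fourier
coefficients which are Borel functions of $t$. We set
\[
u^\sharp(\xi)=\sup_{0\le t\le T}e^{\sigma(t)|\xi|}|\widehat u(t,\xi)|_E,\qquad
\norm{u}_r=\Big(\sum_{\xi\in\xZ^d}\jp\xi^{2r}u^\sharp(\xi)^2\Big)^{1/2}.
\]
This norm defines a Banach space $\cA^r(E)$, written $\cA^r$ when $E$ has finite
dimension. For $T=0$ it is just $\cH^{\sigma,r}$. If $u\in\cA^r$ has continuous
Fourier coefficients, then $u\in C^0([0,T],\cH^{\sigma,r})$ by dominated
convergence. For $r>d/2$, the space $\cA^r$ is an algebra which acts on
$\cA^r(E)$ and embeds in $L^\infty$ (Lemma~\ref{product}). We denote by $\cB$ the
space of bounded Borel maps $[0,T]\to L^2(\xT^d)$, with the supremum norm.

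We call a map between such spaces, or spaces of operators on them,
\emph{regular} if it is of class $C^2$ on a ball centered at $0$, with bounded
derivatives of orders $0,1,2$, the radius and the bounds being independent of $T$
and $\sigma$. Sums and bounded bilinear expressions of regular maps are regular.
If $q$ is regular with values in a unital Banach algebra and $q(0)=0$, then
$(1+q)^{-1}=\sum_n(-q)^n$ is regular.

For $\eta\in C^1$, $f\in H^{1/2}$ and $\beta\in L^2$, the problem \eqref{laplace}
has a unique variational solution $\phi\in H^1(\Omega)$, and $G(\eta)(f,\beta)$
is given by Green's formula
\begin{equation}\label{green}
\int G(\eta)(f,\beta)\,\chi|_{y=\eta}\,dx
=\iint_\Omega\nabla_{x,y}\phi\cdot\nabla_{x,y}\chi\,dx\,dy
+\int\beta\,\chi|_{y=-h}\,dx,\qquad\chi\in H^1(\Omega).
\end{equation}
We write $\overline u$ for the mean of $u$ on $\xT^d$. Taking $\chi=1$ gives
\begin{equation}\label{mean}
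\overline{G(\eta)(f,\beta)}=\overline\beta .
\end{equation}

\subsection{Flattening a layer under the surface.}
Let $\ell=(1-\lambda_0)h/2$, assume that $|\eta|<\ell$, and set
\[
\rho(x,z)=z+\theta(z)\eta(x),\qquad\theta(z)=\max(0,1+z/\ell).
\]
The map $(x,z)\mapsto(x,\rho(x,z))$ is bi-Lipschitz from
$\widetilde\Omega=\xT^d\times(-h,0)$ onto $\Omega$. With
$\Phi(x,z)=\phi(x,\rho(x,z))$, the double integral in \eqref{green} becomes
$\iint_{\widetilde\Omega}(I+Q)\nabla_{x,z}\Phi\cdot\nabla_{x,z}\chi$, where
\begin{equation}\label{Q}
Q=\mathbf 1_{\{z>-\ell\}}
\begin{pmatrix}
(\eta/\ell)\,I_d&-\theta\nabla\eta\\[1ex]
-\theta(\nabla\eta)^{\mathsf T}&\dfrac{\ell\theta^2|\nabla\eta|^2-\eta}{\ell+\eta}
\end{pmatrix}.
\end{equation}

Let $\Phi_0$ be the solution of \eqref{laplace} for $\eta=0$ and the same
$f,\beta$. Explicitly,
\begin{equation}\label{flat}
\widehat\Phi_0(\xi,z)=c_\xi(z)\widehat f(\xi)
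+\frac{\sinh(z|\xi|)}{|\xi|\cosh(h|\xi|)}\widehat\beta(\xi),\qquad
c_\xi(z)=\frac{\cosh((z+h)|\xi|)}{\cosh(h|\xi|)},
\end{equation}
the coefficient of $\widehat\beta(0)$ being $z$. Hence
\begin{equation}\label{G0}
G(0)(f,\beta)=a(D_x)f+S\beta,\qquad a(\xi)=|\xi|\tanh(h|\xi|),\qquad
S=\frac1{\cosh(h|D_x|)},
\end{equation}
and an integration by parts gives
\begin{equation}\label{cxi}
\int_{-h}^0\big(|\xi|^2c_\xi^2+(c_\xi')^2\big)\,dz=a(\xi)\le|\xi|.
\end{equation}

Set $v=\Phi-\Phi_0$ and $F=Q\nabla_{x,z}\Phi$. Then $v|_{z=0}=0$. Subtracting the
formulas \eqref{green} for $\eta$ and for $0$, we obtain
\begin{equation}\label{diff}
\int\big(G(\eta)-G(0)\big)(f,\beta)\,\chi|_{z=0}\,dx
=\iint_{\widetilde\Omega}(\nabla_{x,z}v+F)\cdot\nabla_{x,z}\chi\,dx\,dz,\qquad
\chi\in H^1(\widetilde\Omega).
\end{equation}

\subsection{Solution in analytic spaces.}
We now let $\eta,f,\beta$ depend on the parameter $t$, and regard $F$ as a
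function of $(t,x)$ with values in $E=L^2((-h,0),\xR^{d+1})$.

\begin{prop}\label{ell}
Let $r>1+d/2$. The linear operator $(f,\beta)\mapsto F$ is a regular function of
$\eta\in\cA^{r+\mez}$ with values in $\cL\big(\cA^r\times\cB,\cA^{r-\mez}(E)\big)$.
\end{prop}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\widetilde\Omega)^{d+1}$ onto
$\{\nabla_{x,z}\chi:\chi\in H^1(\widetilde\Omega),\ \chi|_{z=0}=0\}$. This
subspace is closed by Poincar\'e's inequality. For such $\chi$ the left side of
\eqref{diff} vanishes, so $\nabla_{x,z}v=-\Pi F$. Since $Q=0$ for $z<-\ell$, it
follows that
\[
F=QF_0-Q\Pi F,\qquad\text{where }F_0=\mathbf 1_{\{z>-\ell\}}\nabla_{x,z}\Phi_0 .
\]
If $\norm\eta_{r+\mez}$ is small, then $|\eta|<\ell$ and
$\norm Q_{L^\infty}\le\mez$. Therefore, for each $t$,
\begin{equation}\label{series}
F=\sum_{n\ge0}(-Q\Pi)^nQF_0\quad\text{in }L^2(\widetilde\Omega)^{d+1}.
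\end{equation}
We examine $\Pi$, $Q$ and $F_0$ in the space $\cA^{r-\mez}(E)$.

The projection $\Pi$ commutes with translations in $x$. It thus acts on each
Fourier coefficient as an orthogonal projection, and its norm on
$\cA^{r-\mez}(E)$ is at most $1$.

By \eqref{Q}, each entry of $Q$ is a sum of terms $m(z)q(\eta)$, where $m$ is
bounded and $q\colon\cA^{r+\mez}\to\cA^{r-\mez}$ is regular with $q(0)=0$. By
Lemma~\ref{product}, the map $\eta\mapsto Q$ is regular with values in
$\cL(\cA^{r-\mez}(E))$, and it vanishes at $0$.

Finally, \eqref{flat} and \eqref{cxi} give
\[
|\widehat F_0(t,\xi)|_E\le|\xi|^{\mez}|\widehat f(t,\xi)|
+Ce^{-(h-\ell)|\xi|}\norm{\beta(t)}_{L^2}.
\]
As $\sigma\le h-2\ell$, the last term still decays exponentially after
multiplication by $e^{\sigma(t)|\xi|}$. Thus
$\norm{F_0}_{r-\mez}\le\norm f_r+C\norm\beta_\cB$.

So, for small $\eta$, the series \eqref{series} converges in $\cA^{r-\mez}(E)$ to
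$(I+Q\Pi)^{-1}QF_0$, and the operator $(I+Q\Pi)^{-1}Q$ is a regular function of
$\eta$.
\end{proof}

\section{The Dirichlet--Neumann operator and the surface velocity}\label{S:DN}

For $U=(V,B)$ we set $M(\eta)U=(V+B\nabla\eta,\,B-V\cdot\nabla\eta)$. The matrix
$M(\eta)$ is invertible, since $M(\eta)-I$ is skew-symmetric. We define
\[
\Lambda(\eta)(f,\beta)=M(\eta)^{-1}\big(\nabla f,\,G(\eta)(f,\beta)\big),\qquad
Z(\eta)U=M(\eta)^{-1}(\nabla B,\,-\dv V).
\]
By the chain rule, $\Lambda(\eta)(f,\beta)=\nabla_{x,y}\phi|_{y=\eta}$ for smooth
data. The relations \eqref{VB} say exactly that $U=\Lambda(\eta)(\psi,b)$.

\begin{prop}\label{DN}
Let $r>1+d/2$. The maps $\eta\mapsto G(\eta)$ and $\eta\mapsto\Lambda(\eta)$ are
regular from $\cA^{r+\mez}$ to $\cL(\cA^r\times\cB,\cA^{r-1})$. The map
$\eta\mapsto Z(\eta)$ is regular from $\cA^{r+\mez}$ to $\cL(\cA^r,\cA^{r-1})$.
\end{prop}

\begin{proof}
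The operator $G(0)$ is bounded by \eqref{G0}, since $\sigma\le\lambda_0h<h$. In
\eqref{diff}, take $\chi=c_\xi(z)e^{-ix\cdot\xi}$. This function is harmonic and
$\partial_z\chi|_{z=-h}=0$, while $v|_{z=0}=0$. So the term containing $v$
vanishes, and the Fourier coefficient of $(G(\eta)-G(0))(f,\beta)$ at $\xi$ is
\[
\int_{-h}^0\widehat F(\xi,z)\cdot\big(-i\xi c_\xi(z),\,c_\xi'(z)\big)\,dz .
\]
By \eqref{cxi}, its modulus is at most $|\xi|^{1/2}|\widehat F(\xi)|_E$. This
formula therefore defines a bounded linear map from $\cA^{r-\mez}(E)$ to
$\cA^{r-1}$, and the claim for $G$ follows from Proposition~\ref{ell}. The other
claims follow because $\eta\mapsto M(\eta)^{-1}$ is regular with values in the
matrices over the algebra $\cA^{r-1}$.
\end{proof}

The next lemma is a form of the shape derivative formula of \cite{Lannes}.

\begin{lemm}\label{shape}
Let $s>1+d/2$. There is $\delta>0$ such that the following holds for every
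constant $\sigma_1\in(0,\lambda_0h]$. Let $t\mapsto(\eta,\psi,b)$ be a Lipschitz
map from a compact interval to
$\cH^{\sigma_1,s+\mez}\times\cH^{\sigma_1,s}\times L^2$, with
$|\eta(t)|_{\sigma_1,s+\mez}<\delta$. Then $U=(V,B)=\Lambda(\eta)(\psi,b)$ is
Lipschitz with values in $L^2$ and, for almost every $t$,
\[
\partial_tU=\Lambda(\eta)(\partial_t\psi-B\partial_t\eta,\,\partial_tb)
+(\partial_t\eta)\,Z(\eta)U .
\]
\end{lemm}

\begin{proof}
By Proposition~\ref{DN} with $T=0$, the map $(\eta,\psi,b)\mapsto U$ is $C^1$
with values in $\cH^{\sigma_1,s-1}$, which embeds in $H^s$. A Lipschitz curve in
a Hilbert space is differentiable almost everywhere. So it suffices to show that
the derivative of this map in a direction $(\dot\eta,\dot\psi,\dot b)$ is
\[
\dot U=\Lambda(\eta)(\dot\psi-B\dot\eta,\dot b)+\dot\eta\,Z(\eta)U .
\]
Both sides are continuous $L^2$-valued functions of
$(\eta,\psi,b,\dot\eta,\dot\psi,\dot b)$; for the right side, use
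Proposition~\ref{DN} with $\sigma=0$. By density we may assume that these six
functions are trigonometric polynomials.

The potential $\phi$ associated with
$(\eta,\psi,b)+\tau(\dot\eta,\dot\psi,\dot b)$ is then smooth in $(\tau,x,y)$ up
to the boundary, for small $\tau$. With $\dot\phi=\partial_\tau\phi|_{\tau=0}$,
the chain rule gives
\[
\dot U=\nabla_{x,y}\dot\phi|_{y=\eta}+\dot\eta\,\nabla_{x,y}\partial_y\phi|_{y=\eta}.
\]
Differentiating \eqref{laplace} in $\tau$ shows that $\dot\phi$ is harmonic, with
$\dot\phi|_{y=\eta}=\dot\psi-B\dot\eta$ and $\partial_y\dot\phi|_{y=-h}=\dot b$.
This identifies the first term. For the second, we differentiate
$B=\partial_y\phi|_{y=\eta}$ and $V=\nabla\phi|_{y=\eta}$ in $x$ and use
$\Delta_x\phi=-\partial_y^2\phi$:
\[
\nabla B=(\nabla\partial_y\phi+\partial_y^2\phi\,\nabla\eta)|_{y=\eta},\qquad
-\dv V=(\partial_y^2\phi-\nabla\partial_y\phi\cdot\nabla\eta)|_{y=\eta}.
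\]
These identities mean that $\nabla_{x,y}\partial_y\phi|_{y=\eta}=Z(\eta)U$.
\end{proof}

\section{Existence and uniqueness up to a time of order
\texorpdfstring{$1/\eps$}{1/epsilon}}\label{S:proof}

We now prove Theorem~\ref{main}. We assume \eqref{small} and take
$\sigma(t)=\lambda h-K\eps t$ and $T=\lambda h/(K\eps)$. The number $K=K_*$ will
be chosen at the end; no constant below depends on it. We choose representatives
such that $b$ is Lipschitz with values in $L^2$ and
$\norm b_\cB+\norm{\partial_tb}_\cB\le\eps$.

\subsection{A closed system for the elevation and the velocity.}
For $X=(\eta,U)=(\eta,V,B)$ we set
\[
p=-g\eta-\mez|U|^2,\qquad w=P(B-V\cdot\nabla\eta)+\overline b,
\qquad\text{where }Pu=u-\overline u .
\]
Suppose that $U=\Lambda(\eta)(\psi,b)$. Then $\nabla\psi=V+B\nabla\eta$ and, by
\eqref{mean}, $w=B-V\cdot\nabla\eta=G(\eta)(\psi,b)$. The right side of the
second equation in \eqref{system} is
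\[
-g\eta-\mez|V+B\nabla\eta|^2+\mez(1+|\nabla\eta|^2)B^2=p+Bw .
\]
So the equations in \eqref{system} are equivalent to
\begin{equation}\label{equiv}
U=\Lambda(\eta)(\psi,b),\qquad\partial_t\eta=w,\qquad\partial_t\psi=p+Bw .
\end{equation}
Whenever Lemma~\ref{shape} applies, \eqref{equiv} implies
\begin{equation}\label{closed}
\left\{
\begin{aligned}
&\partial_t\eta=w,\\
&\partial_tU=\Lambda(\eta)(p,\partial_tb)+w\,Z(\eta)U,\\
&X|_{t=0}=X_0:=(\eta_0,U_0).
\end{aligned}
\right.
\end{equation}
This system does not involve $\psi$. We shall solve it in $\cX^s$, where
\[
\cX^r=\cA^{r+\mez}\times\cA^r,\qquad
\norm X_{\cX^r}=\norm{(\jp{D_x}^{\mez}\eta,U)}_r .
\]
By Lemma~\ref{product}, $p$ and $w$ are regular functions of
$(X,b)\in\cX^s\times\cB$, with values in $\cA^s$ and $\cA^{s-\mez}$ respectively.
By Proposition~\ref{DN} with $r=s$, the right side of \eqref{closed} is then a
regular function of $(X,b,\partial_tb)\in\cX^s\times\cB\times\cB$ with values in
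$\cX^{s-1}$. It vanishes at the origin. Separating its linear part by means of
\eqref{G0}, we write \eqref{closed} as
\begin{equation}\label{semi}
\partial_tX=LX+(\overline b,0,S\partial_tb)+\cR(X),\qquad
LX=\big(PB,\,-g\nabla\eta,\,-ga(D_x)\eta\big).
\end{equation}
The remainder $\cR(X)$ vanishes to second order at $(X,b,\partial_tb)=0$.

\subsection{The linear equation.}
For a Fourier coefficient $\widehat X=(\widehat\eta,\widehat U)$ at the frequency
$\xi$, set $|\widehat X|_\xi^2=\jp\xi|\widehat\eta|^2+|\widehat U|^2$.

\begin{lemm}\label{linear}
The symbol of $e^{tL}$ is bounded for the norm $|\cdot|_\xi$, uniformly in
$t\in\xR$ and $\xi\in\xZ^d$. Moreover, there is $C_0\ge1$ such that the solution
of
\[
\partial_tY=LY+(\overline b,0,S\partial_tb),\qquad Y|_{t=0}=X_0,
\]
satisfies $\norm Y_{\cX^s}\le C_0\eps$.
\end{lemm}

\begin{proof}
At $\xi=0$ the symbol of $L$ is zero; this is the reason for inserting $P$ in
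$w$. For $\xi\ne0$, the flow
\[
\widehat\eta\,'=\widehat B,\qquad\widehat V'=-ig\xi\widehat\eta,\qquad
\widehat B'=-ga(\xi)\widehat\eta
\]
conserves both $ga(\xi)|\widehat\eta|^2+|\widehat B|^2$ and
$\widehat V-i\xi\widehat B/a(\xi)$. Since $\tanh(h)|\xi|\le a(\xi)\le|\xi|$, the
first claim follows.

Next, $PSb+\overline b=Sb$, so $Y_1=Y-(0,0,Sb)$ solves
$\partial_tY_1=LY_1+(Sb,0,0)$. Duhamel's formula gives
\[
|\widehat Y(t,\xi)|_\xi\le C|\widehat X_0(\xi)|_\xi
+C\jp\xi^{\mez}e^{-h|\xi|}
\big(\norm b_{L^\infty(\xR,L^2)}+\norm b_{L^1(\xR,L^2)}\big).
\]
Since $\sigma(t)\le\lambda h\le\lambda_0h<h$, the second claim follows from
\eqref{small}.
\end{proof}

\subsection{The fixed point.}
The Cauchy problem \eqref{closed} is equivalent to
\begin{equation}\label{fixed}
X=Y+\cT(X),\qquad\cT(X)(t)=\int_0^te^{(t-\tau)L}\cR(X)(\tau)\,d\tau .
\end{equation}
We choose $\eps_*$ so that $(3C_0+1)\eps_*$ is smaller than $\delta$, than the
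radius of the ball on which the right side of \eqref{closed} is regular, and than
the radii given by Proposition~\ref{DN} for $r=s$ and $r=s-1$. For $X$ and $X'$
of norm at most $3C_0\eps$ in $\cX^s$, Taylor's formula gives
\[
\norm{\cR(X)}_{\cX^{s-1}}\le C\eps^2,\qquad
\norm{\cR(X)-\cR(X')}_{\cX^{s-1}}\le C\eps\norm{X-X'}_{\cX^s}.
\]
By Lemmas~\ref{linear} and~\ref{gain}, the integral in \eqref{fixed} maps
$\cX^{s-1}$ to $\cX^s$ with norm at most $C/(K\eps)$. Hence
\begin{equation}\label{contr}
\norm{\cT(X)}_{\cX^s}\le\frac{C_1}K\,\eps,\qquad
\norm{\cT(X)-\cT(X')}_{\cX^s}\le\frac{C_1}K\norm{X-X'}_{\cX^s}.
\end{equation}
We require $K\ge2C_1$. Then $X\mapsto Y+\cT(X)$ is a contraction of the closed
ball of radius $3C_0\eps$ in $\cX^s$. Its fixed point $X=(\eta,U)$ solves
\eqref{closed}, has continuous Fourier coefficients, and satisfies
\begin{equation}\label{bound}
\norm X_{\cX^s}\le2C_0\eps,\qquad\norm w_{s-\mez}\le C\eps .
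\end{equation}

\subsection{End of the proof.}\leavevmode

\textbf{Return to the original system.}
With $X$ the fixed point, we define
\[
\psi(t)=\psi_0+\int_0^t(p+Bw)(\tau)\,d\tau .
\]
The integrand belongs to $\cA^{s-\mez}$, so $\psi\in\cA^{s+\mez}$ by
Lemma~\ref{gain}. Thus $(\eta,\psi,V,B)$ has the regularity \eqref{reg}, and the
bound in Theorem~\ref{main} holds with $C_*=4C_0$. In view of \eqref{equiv}, it
remains to show that
\[
W=(W_V,W_B):=U-\Lambda(\eta)(\psi,b)
\]
vanishes. We have $W(0)=0$ by the definition of $U_0$. Proposition~\ref{DN} shows
that $W\in\cA^{s-1}$ and, when applied with $T=0$ and $\sigma=0$, that $W$ is
continuous in time with values in $L^2$.

Let $T'<T$ and $\sigma_1=\sigma(T')/2$. On $[0,T']$, the derivatives
$\partial_t\eta$ and $\partial_t\psi$ are bounded in
$\cH^{2\sigma_1,0}\subset\cH^{\sigma_1,s+\mez}$, so Lemma~\ref{shape} applies to
$\Lambda(\eta)(\psi,b)=U-W$. As $\partial_t\psi-(B-W_B)\partial_t\eta=p+W_Bw$, it
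gives
\[
\partial_t(U-W)=\Lambda(\eta)(p+W_Bw,\partial_tb)+w\,Z(\eta)(U-W).
\]
We subtract this from \eqref{closed} and integrate. For $t<T$, and by continuity
for $t=T$,
\[
W(t)=\int_0^t\big(w\,Z(\eta)W-\Lambda(\eta)(W_Bw,0)\big)(\tau)\,d\tau .
\]
Since $s-1>1+d/2$, we may use Proposition~\ref{DN} with $r=s-1$. Together with
\eqref{bound}, it bounds the integrand in $\cA^{s-2}$ by $C\eps\norm W_{s-1}$.
Lemma~\ref{gain} now gives
\[
\norm W_{s-1}\le\frac{C_2}K\norm W_{s-1}.
\]
We fix $K=K_*=2\max(C_1,C_2)$. Then $W=0$, and $(\eta,\psi)$ solves
\eqref{system}.

\smallskip
\textbf{Uniqueness.}
Let $(\widetilde\eta,\widetilde\psi)$ be a solution on $[0,T']$ in the stated
class, and let $\widetilde X=(\widetilde\eta,\widetilde U)$, with $\widetilde U$
given by \eqref{VB}. Let $t_0$ be the largest time such that the two solutions
agree on $[0,t_0]$, and suppose that $t_0<T'$. Put $\gamma=\sigma(t_0)/4>0$ and
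$J=[t_0,t_1]$, where $t_1\in(t_0,T']$ is so close to $t_0$ that
$\sigma\ge3\gamma$ on $J$.

On $J$, the functions $\widetilde\eta$ and $\widetilde\psi$ are continuous with
values in $\cH^{3\gamma,0}\subset\cH^{2\gamma,s+\mez}$. After decreasing $t_1$ we
have $|\widetilde\eta|_{2\gamma,s+\mez}\le3C_0\eps$ on $J$. By
Proposition~\ref{DN} with $T=0$, the function $\widetilde U$ is continuous on $J$
with values in $\cH^{2\gamma,s-1}$. By \eqref{equiv}, so are
$\partial_t\widetilde\eta$ and $\partial_t\widetilde\psi$. Lemma~\ref{shape} thus
applies on $J$ with $\sigma_1=\gamma$, and $\widetilde X$ solves \eqref{fixed} on
$[0,t_1]$.

We now use the space $\cX^s$ associated with the interval $[0,t_1]$ and the
weight $\sigma(t)-3\gamma$. The estimates \eqref{contr} and \eqref{bound} hold in
this space with the same constants. The new weight is at most $\gamma$ on $J$,
and $\widetilde X=X$ on $[0,t_0]$. Hence, with a constant $C_\gamma$ independent
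of $t_1$,
\[
\norm{\widetilde X-X}_{\cX^s}\le C_\gamma\sup_{t\in J}
|\widetilde X(t)-X(t)|_{2\gamma,0}.
\]
The right side tends to $0$ as $t_1\to t_0$. For $t_1$ close to $t_0$, both $X$
and $\widetilde X$ therefore lie in the ball of radius $3C_0\eps$, and
\eqref{contr} gives $\widetilde X=X$ on $[0,t_1]$. The last equation in
\eqref{equiv} then gives $\widetilde\psi=\psi$ on $[0,t_1]$. This contradicts the
choice of $t_0$, and Theorem~\ref{main} is proved. \qed

\appendix

\section{Two properties of the spaces \texorpdfstring{$\cA^r$}{A\^{}r}}\label{S:app}

Both lemmas are $\ell^2$ variants of the estimates underlying the method of
\cite{DR}.

\begin{lemm}\label{product}
Let $r>d/2$. For a scalar function $u\in\cA^r$ and for $v\in\cA^r(E)$,
\[
\norm u_{L^\infty}\le C\norm u_r,\qquad\norm{uv}_r\le C\norm u_r\norm v_r .
\]
\end{lemm}

\begin{proof}
The Cauchy--Schwarz inequality gives $\norm{u^\sharp}_{\ell^1}\le C\norm u_r$,
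which proves the first bound. Since $\sigma\ge0$, we have
$e^{\sigma|\xi|}\le e^{\sigma|\xi-\zeta|}e^{\sigma|\zeta|}$, so
$(uv)^\sharp\le u^\sharp*v^\sharp$. The second bound follows from
$\jp\xi^r\le2^r(\jp{\xi-\zeta}^r+\jp\zeta^r)$ and Young's inequality
$\ell^1*\ell^2\subset\ell^2$.
\end{proof}

\begin{lemm}\label{gain}
Suppose that $\sigma(t)=\sigma(0)-\kappa t$, with $\kappa>0$, takes its values in
$[0,\lambda_0h]$ on $[0,T]$. Let $m(t,\xi)$ be matrices, continuous in $t$, of
norm at most $m_0$. Then, for $f\in\cA^r$, the function
$u(t)=\int_0^tm(t-\tau,D_x)f(\tau)\,d\tau$ satisfies
\[
\norm u_{r+1}\le\frac{Cm_0}\kappa\norm f_r .
\]
\end{lemm}

\begin{proof}
We have
\[
e^{\sigma(t)|\xi|}|\widehat u(t,\xi)|\le
m_0\,f^\sharp(\xi)\int_0^te^{-\kappa(t-\tau)|\xi|}\,d\tau .
\]
The integral is at most $1/(\kappa|\xi|)$ if $\xi\ne0$, and at most
$T\le h/\kappa$ if $\xi=0$. Thus
$\jp\xi u^\sharp(\xi)\le Cm_0\kappa^{-1}f^\sharp(\xi)$ for every $\xi$.
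\end{proof}

\end{document}
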